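\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\J}{\mathcal{J}_m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform domains and thermal insulation]{Short proofs of the compactness of $M$-uniform domains and the existence of optimal insulated shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Du, Li and Wang: the $L^1$-compactness of $M$-uniform domains, and the existence in this class of an optimal shape for a thermal insulation problem. Compactness follows from the Arzel\`a--Ascoli and Lebesgue density theorems. The existence proof uses neither a uniform Poincar\'e inequality nor SBV theory. We also recover their theorem on the stability of balls without computing a shape derivative.
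\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let a body $\Omega\subset\R^n$, $n\ge2$, be heated by a source $f$ and coated with a thin insulating layer of total mass $m>0$. When the layer is distributed optimally, the temperature minimizes
\begin{equation}\label{J}
\J(u,\Omega)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac1{2m}\Big(\int_{\partial\Omega}|u|\,d\Hn\Big)^2-\int_\Omega fu\,dx
\end{equation}
over $u\in H^1(\Omega)$; see Bucur--Buttazzo--Nitsch \cite{BBN,BBN1}. For $f\equiv1$ and $\Omega=B_R$, the minimizer is
\begin{equation}\label{uR}
u_{B_R}(x)=\frac{R^2-|x|^2}{2n}+\frac{m}{n^2\omega_nR^{n-2}}.
\end{equation}
It was asked in \cite{BBN1} whether there is a best shape of given volume, and whether it is a ball when $f\equiv1$. Du--Li--Wang \cite{DLW} answered the first question within a class of rough domains and proved that balls are stable. The second question was settled by Della Pietra--Nitsch--Scala--Trombetti \cite{DNST}. A recent account is given in \cite{CNT}. Our purpose is to simplify the proofs of \cite{DLW}.

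\subsection{Formulation of the problem over rough domains}
We keep the setting of \cite{DLW}.

\begin{definition}\label{def}
Let $M\ge1$. A domain $\Omega$ is $M$-uniform if any $x,y\in\overline\Omega$ are the endpoints of a rectifiable curve $\gamma:[0,1]\to\overline\Omega$ with $\mathscr H^1(\gamma)\le M|x-y|$ and
\begin{equation}\label{cigar}
d(\gamma(t),\partial\Omega)\ge\frac1M\min\{|\gamma(t)-x|,|\gamma(t)-y|\},\qquad 0\le t\le1.
\end{equation}
\end{definition}

No domain satisfies this condition with $M<1$. If $\Omega$ is bounded, $M$-uniform and of finite perimeter, then every $u\in H^1(\Omega)$ has a trace $u^*$, determined at $\Hn$-a.e.\ point $x$ of the reduced boundary $\partial^*\Omega$ by
\begin{equation}\label{trace}
\lim_{r\to0}r^{-n}\int_{B_r(x)\cap\Omega}|u-u^*(x)|\,dy=0
\end{equation}
(see Section \ref{prelim}). The boundary integral in \eqref{J} then means $\int_{\partial^*\Omega}|u^*|\,d\Hn\in[0,\infty]$. Given $M,R,V_0,\Lambda$, the admissible class is
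\[
\mathcal A=\big\{(u,\Omega):\ \Omega\subset B_R\text{ is $M$-uniform},\ |\Omega|=V_0>0,\ P(\Omega)\le\Lambda,\ u\in H^1(\Omega)\big\},
\]
which is of course assumed to be nonempty.

\subsection{Main results}
The following are Theorems 1.2, 1.4 and 1.7 of \cite{DLW}. The first two form the existence theory.

\begin{theorem}\label{compact}
Let $\Omega_i\subset B_R$ be $M$-uniform domains with $\inf_i\diam\Omega_i>0$. Then a subsequence converges in $L^1$ to an $M$-uniform domain $\Omega\subset B_R$.
\end{theorem}

\begin{theorem}\label{exist}
For every $m>0$ and $f\in L^2_{\rm loc}(\R^n)$, the functional $\J$ attains its infimum over $\mathcal A$.
\end{theorem}

The third concerns the ball. Its proof is independent of the other two, and does not need the assumption in \cite{DLW} that the deformation is normal to $\partial B_R$.

\begin{theorem}\label{stable}
Let $f\equiv1$ and $m,R>0$. Suppose that the flow $F_t$ of $\eta\in C_c^\infty(\R^n,\R^n)$ preserves the volume of $B_R$. Put $\Omega_t=F_t(B_R)$ and $e(t)=\min_{u\in H^1(\Omega_t)}\J(u,\Omega_t)$. Then $e$ is smooth near $0$, $e'(0)=0$, and $e''(0)\ge0$.
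\end{theorem}

\subsection{Some further remarks}
In \cite{DLW}, an $L^1$ limit of the domains is produced first. This takes a power bound on the volume of neighborhoods of $\partial\Omega_i$, proved with a covering argument and the maximal function, followed by a compact embedding of fractional Sobolev spaces. The geometry of the limit is then reconstructed, as in Li--Wang \cite{LW}, from density estimates, inclusions between parallel sets and the semicontinuity of $\mathscr H^1$ on continua.

We reverse the order and first take a limit of the signed distance functions. Inequality \eqref{cigar} survives this limit with the same constant, and shows that the zero set of the limit function is porous. Convergence in $L^1$ follows, and no volume estimate for the approximating boundaries is needed.

For Theorem \ref{exist}, the Gauss--Green formula replaces the SBV semicontinuity theorem, and normalizing in $L^2$ replaces the uniform Poincar\'e inequality. Like \cite{DLW}, we use Jones' extension theorem, which already enters in the definition of the trace.

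Several of these ideas have earlier sources. Signed distance functions are a standard tool in shape optimization \cite{DZ}, and it is classical that porous sets are null. The closest precedent for Section \ref{seccompact} is the work of Hinz--Rozanova-Pierrat--Teplyaev \cite[Theorems 1 and 2]{HRT}. They prove that $(\varepsilon,\infty)$-domains are stable under Hausdorff convergence by taking limits of curves. They also use limits of distance functions to obtain $L^1$ convergence, under the additional hypothesis that the boundaries carry lower Ahlfors regular measures of bounded mass. Lemma \ref{lsc} adapts an argument given for $\int_{\partial^*E}u^2$ by Guarino Lo Bianco--La Manna--Velichkov \cite[Section 2.3]{GLV}. Proposition \ref{ball} is due to \cite{DNST}; we prove it by the level set method (cf.\ \cite{Ta,DNST}), applied directly to an arbitrary competitor.

The separate SBV statement \cite[Theorem 1.5]{DLW} is neither used nor treated here. It needs a further hypothesis: for $f\equiv0$, multiplying a competitor by small constants shows that the infimum is $0$, and this value is not attained when $|\{u>0\}|=V_0>0$.

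\subsection{Notations}
A domain is a nonempty connected open set. We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, $|E|$ for Lebesgue measure and $\omega_n=|B_1|$. The perimeter and outer normal of $E$ are $P(E)$ and $\nu_E$. Convergence of sets in $L^1$ refers to their characteristic functions $\chi_E$. Subsequences are not relabeled.

\section{Preliminaries on rough domains}\label{prelim}

We collect the standard facts that we need. Only the first is used for Theorem \ref{compact}.

\smallskip
\noindent{\it Curves.} The image of a path with distinct endpoints contains a simple arc with the same endpoints, and the length of a simple arc equals its $\mathscr H^1$ measure \cite[Chapter 3]{Fa}. Parametrizing at constant speed, we may therefore take the curve in Definition \ref{def} to be $M|x-y|$-Lipschitz on $[0,1]$.

\smallskip
\noindent{\it Extension.} A domain $\Omega$ is an $(\varepsilon,\infty)$-domain if any distinct $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $|x-y|/\varepsilon$ whose points $z$ satisfy
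\[
d(z,\partial\Omega)\ge\varepsilon\,\frac{|z-x|\,|z-y|}{|x-y|}.
\]
Jones' theorem \cite[Theorem 1]{Jo} provides an extension operator $H^1(\Omega)\to H^1(\R^n)$ whose norm is bounded in terms of $n$, $\varepsilon$ and a positive lower bound for $\diam\Omega$. It applies to $M$-uniform domains with $\varepsilon=M^{-2}$, since $\max\{|z-x|,|z-y|\}\le M|x-y|$ on the curve of Definition \ref{def}.

\smallskip
\noindent{\it Perimeter and traces.} Perimeter is lower semicontinuous in $L^1$. A bounded set $E$ of finite perimeter has density $1/2$ at the points of $\partial^*E$, satisfies $P(E)=\Hn(\partial^*E)$, and obeys the Gauss--Green formula for smooth vector fields \cite[Sections 3.3 and 3.5]{AFP}. If $v\in H^1(\R^n)$, then $\Hn$-a.e.\ point is a Lebesgue point of $v$ \cite[Theorem 3.78]{AFP}, and we always give $v$ its Lebesgue value there. Thus the trace \eqref{trace} exists, and equals the restriction to $\partial^*\Omega$ of any $H^1(\R^n)$ extension of $u$.

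If $w\in H^1(\R^n)$ is bounded, its mollifications converge to $w$ in $H^1$, and boundedly $\Hn$-a.e. The Gauss--Green formula therefore extends to
\begin{equation}\label{GG}
\int_E\dv(w\phi)\,dx=\int_{\partial^*E}w\,\phi\cdot\nu_E\,d\Hn,\qquad\phi\in C_c^\infty(\R^n,\R^n).
\end{equation}

\section{Proof of Theorem \ref{compact}}\label{seccompact}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $b_i=d(\cdot,\partial\Omega_i)$ on $\overline{\Omega_i}$ and $b_i=-d(\cdot,\partial\Omega_i)$ elsewhere. These functions are $1$-Lipschitz and $|b_i(0)|\le R$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a $1$-Lipschitz function $b$. Set
\[
\Omega=\{b>0\}\subset B_R,\qquad K=\{b\ge0\}.
\]
Every limit of points of $\overline{\Omega_i}$ lies in $K$. Since $\inf_i\diam\Omega_i>0$, the set $K$ has at least two points.

\smallskip
\noindent{\it Claim} 1. Any $x,y\in K$ are joined by an $M|x-y|$-Lipschitz curve $\gamma:[0,1]\to\R^n$ with
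\begin{equation}\label{limit}
b(\gamma(t))\ge\frac1M\min\{|\gamma(t)-x|,|\gamma(t)-y|\},\qquad0\le t\le1.
\end{equation}

Let $x_i,y_i$ be points of $\overline{\Omega_i}$ nearest to $x,y$. Then $|x_i-x|=\max\{-b_i(x),0\}\to0$, and likewise $y_i\to y$. Join $x_i$ to $y_i$ by an $M|x_i-y_i|$-Lipschitz curve $\gamma_i$ as in Definition \ref{def}. It satisfies \eqref{limit} with $b_i,x_i,y_i$ in place of $b,x,y$. By Arzel\`a--Ascoli again, a subsequence of the $\gamma_i$ converges uniformly, and its limit is the required curve.

\smallskip
\noindent{\it Claim} 2. We have $\overline\Omega=K$, $\partial\Omega=\{b=0\}$ and $|\partial\Omega|=0$.

Given $x\in K$, choose $y\in K\setminus\{x\}$ and let $0<r<|x-y|/2$. The curve of Claim 1 contains a point $z$ with $|z-x|=r$. Then $|z-y|>r$, so $b(z)\ge r/M$. As $b$ is $1$-Lipschitz,
\[
B_{r/M}(z)\subset\Omega\cap B_{2r}(x).
\]
Letting $r\to0$ gives $x\in\overline\Omega$. Hence $\overline\Omega=K$ and $\partial\Omega=\{b=0\}$. The same inclusion shows that $\partial\Omega$ has upper density at most $1-(2M)^{-n}$ at each of its points. By the Lebesgue density theorem, $|\partial\Omega|=0$.

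\smallskip
Wherever $b\ne0$, the functions $b_i$ eventually have the sign of $b$. So $\chi_{\Omega_i}\to\chi_\Omega$ a.e., and in $L^1$ by dominated convergence. The open set $\Omega$ is nonempty because $\overline\Omega=K$. The curves of Claim 1 lie in $\Omega\cup\{x,y\}$, so $\Omega$ is connected. Finally, $b\le d(\cdot,\partial\Omega)$ because $b$ is $1$-Lipschitz and vanishes on $\partial\Omega$. Thus \eqref{limit} implies \eqref{cigar}, and $\Omega$ is $M$-uniform.
\end{proof}

\section{Existence of a minimizer}

We begin with the lower semicontinuity of the boundary term.

\begin{lemma}\label{lsc}
Let $E_i,E\subset B_R$ have finite perimeter. If $E_i\to E$ in $L^1$ and $v_i\rightharpoonup v$ in $H^1(\R^n)$, then
\[
\int_{\partial^*E}|v|\,d\Hn\le\liminf_{i\to\infty}\int_{\partial^*E_i}|v_i|\,d\Hn.
\]
\end{lemma}

\begin{proof}
Fix $k>0$ and put $w_i=\min\{|v_i|,k\}$ and $w=\min\{|v|,k\}$. The $w_i$ are bounded in $H^1(\R^n)$ and converge to $w$ in $L^2_{\rm loc}$ by Rellich's theorem, so $w_i\rightharpoonup w$ in $H^1(\R^n)$. Also $\chi_{E_i}\to\chi_E$ in $L^2$. For $\phi\in C_c^\infty(\R^n,\R^n)$ with $|\phi|\le1$, formula \eqref{GG} gives
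\[
\int_{\partial^*E}w\,\phi\cdot\nu_E\,d\Hn=\int_E\dv(w\phi)\,dx=\lim_{i\to\infty}\int_{E_i}\dv(w_i\phi)\,dx\le\liminf_{i\to\infty}\int_{\partial^*E_i}|v_i|\,d\Hn.
\]
The supremum of the left side over $\phi$ is $\int_{\partial^*E}w\,d\Hn$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Write $\J(u,\Omega)=\frac12Q(u,\Omega)-\int_\Omega fu\,dx$, where
\[
Q(u,\Omega)=\int_\Omega|\nabla u|^2\,dx+\frac1m\Big(\int_{\partial^*\Omega}|u^*|\,d\Hn\Big)^2,
\]
and let $\mu=\inf_{\mathcal A}\J\in[-\infty,0]$. If $\mu=0$, any admissible pair $(0,\Omega)$ is a minimizer. Otherwise, take a minimizing sequence with energies at most $-\delta<0$, and write it as $(s_iv_i,\Omega_i)$ with $s_i>0$ and $\|v_i\|_{L^2(\Omega_i)}=1$. With $A=\|f\|_{L^2(B_R)}$, we have $\frac12s_i^2Q(v_i,\Omega_i)+\delta\le As_i$. Hence $s_i\ge\delta/A$ and
\begin{equation}\label{bounds}
s_iQ(v_i,\Omega_i)\le2A,\qquad Q(v_i,\Omega_i)\le2A^2/\delta.
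\end{equation}

Since $|\Omega_i|=V_0$, the diameters are bounded away from zero. By \eqref{bounds} and Jones' theorem, the $v_i$ extend to a bounded sequence in $H^1(\R^n)$. By Theorem \ref{compact} and Rellich's theorem, along a subsequence,
\[
\Omega_i\to\Omega\ \text{ in }L^1,\qquad v_i\rightharpoonup v\ \text{ in }H^1(\R^n),\qquad v_i\to v\ \text{ in }L^2(B_R).
\]
Here $\Omega\subset B_R$ is $M$-uniform, $|\Omega|=V_0$ and $P(\Omega)\le\Lambda$. It follows that $\chi_{\Omega_i}v_i\to\chi_\Omega v$ and $\chi_{\Omega_i}\nabla v_i\rightharpoonup\chi_\Omega\nabla v$ in $L^2$. Together with Lemma \ref{lsc}, this yields
\begin{equation}\label{pass}
\|v\|_{L^2(\Omega)}=1,\qquad\int_{\Omega_i}fv_i\,dx\to\int_\Omega fv\,dx,\qquad Q(v,\Omega)\le\liminf_{i\to\infty}Q(v_i,\Omega_i).
\end{equation}

Now $Q(v,\Omega)>0$. Indeed, if $\nabla v=0$ in the connected set $\Omega$, then $v$ is a nonzero constant $c$ there, and the boundary integral equals $|c|P(\Omega)>0$. By \eqref{pass} and the first inequality in \eqref{bounds}, the $s_i$ are therefore bounded, and we may assume $s_i\to s$. Then $(sv,\Omega)\in\mathcal A$, and \eqref{pass} gives
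\[
\J(sv,\Omega)\le\liminf_{i\to\infty}\J(s_iv_i,\Omega_i)=\mu.
\]
Thus $\mu$ is finite and is attained.
\end{proof}

\section{Stability of $(u_{B_R},B_R)$}

Throughout this section $f\equiv1$.

\begin{proposition}\label{ball}
If $\Omega$ is a bounded smooth domain with $|\Omega|=|B_R|$, then $\J(u,\Omega)\ge\J(u_{B_R},B_R)$ for all $u\in H^1(\Omega)$.
\end{proposition}

\begin{proof}
Replacing $u$ by $|u|$ and approximating in $H^1(\Omega)$, we may assume $0\le u\in C^\infty(\overline\Omega)$. For $s\ge0$ let $E_s=\{x\in\Omega:u(x)>s\}$, and define $\rho(s)\in[0,R]$ by $\omega_n\rho(s)^n=|E_s|$. The isoperimetric inequality gives
\[
n|E_s|\le\rho(s)\Hn(\partial E_s)\le\rho(s)\Hn(\Omega\cap\{u=s\})+R\,\Hn(\partial\Omega\cap\{u\ge s\}).
\]
Integrating in $s$ and using the coarea formula and Young's inequality, we obtain
\begin{align*}
\int_\Omega u\,dx&\le\frac1n\int_\Omega\rho(u)|\nabla u|\,dx+\frac Rn\int_{\partial\Omega}u\,d\Hn\\
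&\le\frac12Q(u,\Omega)+\frac1{2n^2}\Big(\int_\Omega\rho(u)^2\,dx+mR^2\Big).
\end{align*}
Let $u^\#$ be the radially nonincreasing rearrangement of $u$ on $B_R$. Since $\{u^\#>u^\#(x)\}\subset B_{|x|}$, we have $\rho(u^\#(x))\le|x|$. By equimeasurability, $\int_\Omega\rho(u)^2\,dx\le\int_{B_R}|x|^2\,dx$. Therefore
\[
\J(u,\Omega)\ge-\frac1{2n^2}\Big(\int_{B_R}|x|^2\,dx+mR^2\Big).
\]
For $(u_{B_R},B_R)$ every step is an equality. Indeed, each nonempty $E_s$ is a ball, $\rho(u_{B_R}(x))=|x|=n|\nabla u_{B_R}(x)|$, and $\int_{\partial B_R}u_{B_R}\,d\Hn=mR/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By Proposition \ref{ball}, $e$ has a minimum at $t=0$. It remains to show that $e$ is smooth near $0$. Consider the linear problem
\begin{equation}\label{linear}
-\Delta u=1\ \text{ in }\Omega_t,\qquad\frac{\partial u}{\partial\nu}+\frac1m\int_{\partial\Omega_t}u\,d\Hn=0\ \text{ on }\partial\Omega_t.
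\end{equation}
Fix $\alpha\in(0,1)$. In terms of $w=u\circ F_t$, this problem reads $L_tw=(1,0)$, where the bounded operator
\[
L_t:C^{2,\alpha}(\overline{B_R})\to C^{\alpha}(\overline{B_R})\times C^{1,\alpha}(\partial B_R)
\]
depends smoothly on $t$.

We check that $L_0$ is bijective. The equation $L_0w=(g,h)$ says that, for some $a\in\R$,
\[
-\Delta w=g,\qquad\partial_\nu w=h-a,\qquad\int_{\partial B_R}w\,d\Hn=ma.
\]
By Schauder theory \cite{Na}, the first two equations have a $C^{2,\alpha}$ solution exactly when $\int_{B_R}g\,dx+\int_{\partial B_R}(h-a)\,d\Hn=0$, and the solution is unique up to a constant. This condition determines $a$, and the third equation determines the constant.

Hence $w_t=L_t^{-1}(1,0)$ exists and is smooth in $t$ near $0$. By \eqref{uR}, $w_0=u_{B_R}>0$ on $\overline{B_R}$, so $u_t=w_t\circ F_t^{-1}$ is positive on $\overline{\Omega_t}$ for small $t$. Now \eqref{linear} is the Euler--Lagrange equation of the convex functional obtained by deleting the absolute value in \eqref{J}. That functional is at most $\J(\cdot,\Omega_t)$ and agrees with it at $u_t$. Thus $u_t$ minimizes $\J(\cdot,\Omega_t)$, and
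\[
e(t)=\J(u_t,\Omega_t)=-\frac12\int_{\Omega_t}u_t\,dx=-\frac12\int_{B_R}w_t\det DF_t\,dx
\]
is smooth near $0$.
\end{proof}

\end{document}
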